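\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bhat}{\widehat{\beta}}
\newcommand{\btil}{\widetilde{\beta}}
\newcommand{\bstar}{\beta^*}
\newcommand{\taubar}{\bar{\tau}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\title{An elementary proof of the minimax rates\\
for linear regression over $\ell_q$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $y=X\bstar+w$, where $X\in\R^{n\times d}$ is a fixed design,
$w$ is Gaussian noise, and $\bstar$ lies in an $\ell_q$-ball with
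$q\in[0,1]$. Raskutti, Wainwright and Yu showed that, under conditions on
$X$, the minimax rate in both squared $\ell_2$-loss and prediction loss is
$R_q(\frac{\log d}{n})^{1-q/2}$ for $q>0$, and $\frac{s\log(d/s)}{n}$ for
$q=0$. We give a short proof of their upper and lower bounds. The lower
bounds come from the Cauchy--Schwarz inequality, applied to the problem of
locating one spike. The upper bounds for least squares over the ball come
from a union bound and the fact that a convex function on an interval is
largest at an endpoint. No packing, metric entropy, Fano inequality,
chaining, Maurey sampling or oracle inequality is needed. We obtain the
numerical constants of the original theorems or better ones. A few clauses
of the 2009 statements are false as printed; for these we give
counterexamples and prove corrected versions.
\end{abstract}

\section{Introduction}

When a regression model has more coefficients than observations, accurate
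estimation depends on structure such as sparsity. Minimax rates say how
much accuracy a given amount of sparsity allows, and so provide a benchmark
for practical methods. Over $\ell_q$-balls, these rates were found by Donoho
and Johnstone~\cite{DJ} for the normal sequence model, and by Raskutti,
Wainwright and Yu~\cite{RWY} for general designs.

The sequence model can be analyzed one coordinate at a time. A general
design couples the coordinates, and the usual proofs respond by covering,
packing or approximating the whole parameter set. We show that one can
still work with one coordinate, or one block of coordinates, at a time. If
the others are held fixed, the design enters only through the lengths of
its columns.

\subsection{Problem set-up}

Fix $X\in\R^{n\times d}$ with $d\ge2$ and columns $X_1,\dots,X_d$. The data
are
\[
y=X\bstar+w,\qquad w\sim N(0,\sigma^2I_n),
\]
and $\Prob_\beta$, $\E_\beta$ refer to the law of $y$ when $\bstar=\beta$.

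\paragraph{Sparsity constraints.}
For $q\in(0,1]$ and $R_q>0$, let
$\B_q(R_q)=\{\beta\in\R^d:\sum_j|\beta_j|^q\le R_q\}$. For $q=0$ the radius
is an integer $R_0=s\in\{1,\dots,d\}$, and $\B_0(s)$ consists of the vectors
with at most $s$ nonzero entries. In both cases, the difference of two
elements of $\B_q(R_q)$ lies in $\B_q(2R_q)$.

\paragraph{Loss functions.}
For $p\in[1,\infty)$, the minimax risks in $\ell_p$-loss and in prediction
loss are
\[
\M_p=\inf_{\bhat}\sup_{\beta\in\B_q(R_q)}\E_\beta\|\bhat-\beta\|_p^p,
\qquad
\M_X=\inf_{\bhat}\sup_{\beta\in\B_q(R_q)}
\E_\beta\frac{\|X(\bhat-\beta)\|_2^2}{n}.
\]
By \emph{least squares} we mean any measurable minimizer of
$\|y-X\beta\|_2$ over $\B_q(R_q)$. Minimizers exist because the image of the
ball under $X$ is compact or a finite union of subspaces.

\subsection{Main contributions and related work}

The main result of~\cite{RWY} consists of four theorems, a lower and an
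upper bound for each of estimation and prediction. We prove all four, with
the same numbering. Throughout, \cite{RWY} means the report of October 2009,
which was later revised for publication. Our statements imply the original
ones except for the clauses corrected in Section~\ref{SecCorrect}. The only
result quoted without proof is Jung's theorem on enclosing balls, and it
serves only to match the numerical constants for $q=0$.

The original upper bound for prediction combines entropy numbers of
$q$-convex hulls with chaining and peeling. The simplest later route that we
know has three steps: prove a sparsity oracle inequality for a model
selection or aggregation procedure, approximate $\bstar$ by sparse vectors
using Maurey's sampling argument, and optimize the sparsity level. See
Rigollet and Tsybakov~\cite{RT}, Wang et al.~\cite{WPGY}, Dai et
al.~\cite{DRXZ} and the lecture notes~\cite{RH}. For least squares itself
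with $q=1$, Bellec~\cite{Bellec} uses a refinement of Maurey's argument to
bound a localized Gaussian width.

We replace these steps by one deterministic inequality,
Lemma~\ref{LemRound}, applied to the error vector. As a fact about
optimization it is known. It says that the hard-thresholding penalty, a case
of the minimax concave penalty~\cite{Zhang}, is an exact relaxation of the
$\ell_0$-penalty, as shown by Soubies, Blanc-F\'eraud and
Aubert~\cite{SBA}. The closest statistical precedent is She~\cite{She}, who
uses the relation between these penalties to control the noise term in
oracle inequalities for thresholding estimators, with the design scaled by
its spectral norm. The union bound over supports that follows is classical
in model selection~\cite{FG}.

The original lower bounds use Fano's inequality, with entropy estimates for
$q>0$ and a separate packing construction for $q=0$. Ye and Zhang~\cite{YZ}
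obtained asymptotic lower bounds for all designs by a Bayesian argument.
Cand\`es and Davenport~\cite{CD} obtained a finite-sample bound for $q=0$
from Fano's inequality, a random packing and the matrix Bernstein
inequality. We use the independent-block prior of the sequence
model~\cite{Johnstone}, which Su and Cand\`es~\cite{SC} also applied to
Gaussian random designs, together with a standard second-moment testing
bound (compare~\cite[Chapter~2]{Tsybakov}). One lemma then covers every $p$
and $q$ and every column-normalized design, in finite samples.

The ingredients are therefore borrowed. Our contribution is to show that, in
these elementary forms, they prove the whole result.
Section~\ref{SecMain} states the theorems, Section~\ref{SecCons} derives the
rates and explains the corrections, and Section~\ref{SecProof} gives the
proofs.

\section{Main results}\label{SecMain}

We first give the conditions on the design, and then the bounds for each
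loss. A bound stated with a probability holds with that probability under
$\Prob_{\bstar}$, for every $\bstar\in\B_q(R_q)$.

\subsection{Assumptions on design matrices}

Both assumptions are taken from~\cite{RWY}.

\begin{assumption}[Column normalization]\label{AssCol}
For some $\kappa_c>0$, we have $\|X_j\|_2\le\kappa_c\sqrt n$ for all $j$.
\end{assumption}

\begin{assumption}[Restricted curvature]\label{AssCurv}
For some $\kappa_\ell>0$ and $f_\ell\ge0$, we have
\[
\|X\theta\|_2/\sqrt n\ \ge\ \kappa_\ell\|\theta\|_2-f_\ell
\qquad\text{for all }\theta\in\B_q(2R_q).
\]
\end{assumption}

For $q>0$, define the threshold, the effective sparsity and the truncated
threshold by
\[
\tau=\frac{\sigma}{\kappa_c}\sqrt{\frac{\log d}{n}},\qquad
s_q=R_q\tau^{-q},\qquad
\taubar=\min\{\tau,R_q^{1/q}\}.
\]
Thus $\taubar=\tau$ whenever $s_q\ge1$. The lower bounds for $q>0$ use the
scaling condition
\begin{equation}\label{EqScale}
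s_q\le C\,d^{1-\gamma}\qquad\text{for constants }C\ge1,\ \gamma\in(0,1].
\end{equation}
We read the asymptotic conditions of~\cite{RWY} with $\sigma$, $\kappa_c$
and $\kappa_\ell$ fixed. The standing assumption made there,
$d/(R_qn^{q/2})=\Omega(d^\gamma)$, then implies~\eqref{EqScale}, with $C=1$
for all large $d$. The upper bounds do not need this condition.

\subsection{Risks in $\ell_p$-norm}

As in~\cite{RWY}, non-identifiability is measured by
$\diam_p=\sup\{\|\theta\|_p:\theta\in\B_q(R_q),\ X\theta=0\}$.

\begin{theorem}[Lower bounds on $\ell_p$-risk]\label{ThmLower}
Let Assumption~\ref{AssCol} hold, and let $p\in[1,\infty)$.
\begin{enumerate}
\item[(a)] If $q\in(0,1]$ and \eqref{EqScale} holds, then with
$b_p=(\sqrt\gamma/4)^p/(28C)$,
\[
\M_p\ \ge\ \max\big\{\diam_p^p,\ b_p\,R_q\,\taubar^{\,p-q}\big\}.
\]
\item[(b)] If $q=0$, then with $b_p'=4^{-p}/21$,
\[
\M_p\ \ge\ \max\Big\{\diam_p^p,\ b_p'\,s
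\Big[\frac{\sigma^2}{\kappa_c^2}\frac{\log(d/s)}{n}\Big]^{p/2}\Big\}.
\]
\end{enumerate}
\end{theorem}

For $q=0$, the lower bounds in~\cite{RWY} assume that
$\|X\theta\|_2\le\kappa_u\sqrt n\|\theta\|_2$ on $\B_0(2s)$. This implies
Assumption~\ref{AssCol} with $\kappa_c=\kappa_u$, so our hypothesis is
weaker.

\begin{theorem}[Upper bounds on $\ell_2$-risk]\label{ThmUpper}
Let Assumptions~\ref{AssCol} and~\ref{AssCurv} hold.
\begin{enumerate}
\item[(a)] Let $q\in(0,1]$, and define $r>0$ by
\[
r^2=24\,R_q\Big[\frac{\kappa_c^2}{\kappa_\ell^2}\,
\frac{\sigma^2}{\kappa_\ell^2}\,\frac{\log d}{n}\Big]^{1-q/2}.
\]
If $f_\ell\le\kappa_\ell r/40$, then least squares satisfies
$\|\bhat-\bstar\|_2^2\le r^2$ with probability at least
$1-20\,d^{-(1+s_q)/9}$.
\item[(b)] Let $q=0$ and $f_\ell=0$. There is an estimator with
\[
\|\bhat-\bstar\|_2^2\le6\,\frac{\sigma^2}{\kappa_\ell^2}\,\frac{s\log d}{n}
\quad\text{with probability at least }1-(9d^{-1/3})^s.
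\]
If $d\ge2s$, there is also an estimator with
\[
\|\bhat-\bstar\|_2^2\le81\,\frac{\sigma^2}{\kappa_\ell^2}\,
\frac{s\log(d/s)}{n}
\quad\text{with probability at least }1-(d/s)^{-12s}.
\]
\end{enumerate}
\end{theorem}

In part (b), the factors in~\cite{RWY} are $6\kappa_c^2/\kappa_\ell^2$ and
$144\kappa_u^2/\kappa_\ell^2$ in place of $6$ and $81$. Ours are no larger,
since taking $\theta=e_1$ shows that
$\kappa_\ell\le\min\{\kappa_c,\kappa_u\}$.

\subsection{Risks in prediction norm}

\begin{theorem}[Lower bounds on prediction risk]\label{ThmLowerPred}
Let Assumptions~\ref{AssCol} and~\ref{AssCurv} hold.
\begin{enumerate}
\item[(a)] If $q\in(0,1]$, condition~\eqref{EqScale} holds, and
$4f_\ell^2\le b_2\kappa_\ell^2R_q\taubar^{\,2-q}$, then
\[
\M_X\ \ge\ \frac{b_2}{16}\,\kappa_\ell^2\,R_q\,\taubar^{\,2-q}.
\]
\item[(b)] If $q=0$ and $f_\ell=0$, then
\[
\M_X\ \ge\ \frac{b_2'}{4}\,\kappa_\ell^2\,\frac{\sigma^2}{\kappa_c^2}\,
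\frac{s\log(d/s)}{n}.
\]
\end{enumerate}
\end{theorem}

The original condition on the residual is
$f_\ell=o\big(R_q^{1/2}(\frac{\log d}{n})^{1/2-q/4}\big)$. It eventually
implies our condition in Theorem~\ref{ThmUpper}(a), and also the one in
Theorem~\ref{ThmLowerPred}(a) when $s_q$ is bounded away from zero.

\begin{theorem}[Upper bounds on prediction risk]\label{ThmUpperPred}
\leavevmode
\begin{enumerate}
\item[(a)] If $q\in(0,1]$ and Assumption~\ref{AssCol} holds, then least
squares satisfies
\[
\frac{\|X(\bhat-\bstar)\|_2^2}{n}\ \le\ 21\,\kappa_c^2\,R_q
\Big[\frac{\sigma^2}{\kappa_c^2}\frac{\log d}{n}\Big]^{1-q/2}
\]
with probability at least $1-20\,d^{-(1+s_q)/9}$.
\item[(b)] If $q=0$ and $d\ge2s$, then for every $X$ there is an estimator
with
\[
\frac{\|X(\bhat-\bstar)\|_2^2}{n}\le81\,\frac{\sigma^2s\log(d/s)}{n}
\quad\text{with probability at least }1-(d/s)^{-12s}.
\]
\end{enumerate}
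\end{theorem}

Since $s_q\log d=(\kappa_c/\sigma)^qR_q\,n^{q/2}(\log d)^{1-q/2}$, part (a)
gives the probability stated in~\cite{RWY}, and its constant does not depend
on $q$. In part (b), the original exponent is $10$ in place of $12$.

\subsection{Some intuition}

A coefficient somewhat smaller than $\tau$ cannot be located among
polynomially many positions. The ball has room for about $s_q$ such
coefficients, which forces a squared error of order
$s_q\tau^2=R_q\tau^{2-q}$. For the upper bound, the concern is that many
much smaller coefficients might combine to fit the noise. Once each
coefficient is charged a suitable concave penalty, this brings no advantage:
a small coefficient can always be moved to zero or to the threshold without
loss. Only finitely many supports then remain to be considered.

\section{Some consequences}\label{SecCons}

\subsection{Minimax rates}

The upper bounds also hold in expectation, up to constants, which gives the
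following result (see Appendix~\ref{AppCor}).

\begin{corollary}\label{CorRate}
Under the hypotheses of Theorems~\ref{ThmLower}--\ref{ThmUpperPred}, with
$s_q\ge1$ when $q>0$, both $\M_2$ and $\M_X$ are of order
\[
R_q\Big(\frac{\sigma^2\log d}{n}\Big)^{1-q/2}\quad\text{if }q\in(0,1],
\qquad\qquad
\frac{\sigma^2s\log(d/s)}{n}\quad\text{if }q=0,
\]
up to factors depending only on $\kappa_c$, $\kappa_\ell$, $C$ and $\gamma$.
\end{corollary}

\subsection{Comparison with the original statements}\label{SecCorrect}

Our statements depart from those printed in~\cite{RWY} in four respects.
The normal sequence model shows that a change is needed in each. Take $d=n$,
$X=\sqrt n\,I_n$ and $\sigma=1$, so that $\kappa_c=\kappa_\ell=\kappa_u=1$
and $f_\ell=0$.

\paragraph{Probabilities in Theorem~\ref{ThmUpper}.}
The printed failure probabilities are $c_1e^{-c_2n}$ and, for the last
bound, $c_1e^{-c_2s\log(d-s)}$. No estimator attains them. Let $\delta>0$
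with $3\delta e_1\in\B_q(R_q)$, and let $A=\{\|\bhat\|_2>\delta\}$. If the
error at $3\delta e_1$ exceeds $\delta$ with probability at most $1/2$, then
$\Prob_{3\delta e_1}(A)\ge1/2$, and inequality~\eqref{EqChange} below gives
$\Prob_0(A)\ge\frac14e^{-9n\delta^2}$. Hence every estimator satisfies
\[
\sup_{\beta\in\B_q(R_q)}\Prob_\beta\big[\|\bhat-\beta\|_2>\delta\big]
\ \ge\ \tfrac14e^{-9n\delta^2}.
\]
Take $\delta^2$ to be the claimed error bound. For $R_q=1$ we have
$n\delta^2=o(n)$, which rules out the first probability. For the last bound
with $d=4s$ we have $n\delta^2=O(s)$, which rules out the second. In these
examples our exponents are of order $n\delta^2$, the best possible.

\paragraph{Theorem~\ref{ThmLower}(b) for $p>2$.}
The printed bound has $s^{p/2}$ where ours has $s$, so ours implies it for
$p\le2$. For $p>2$ it is false: when $d=4s$, the estimator $y/\sqrt n$ has
risk of order $s\,n^{-p/2}$.

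\paragraph{Very small balls.}
Theorems~\ref{ThmLower}(a) and~\ref{ThmLowerPred}(a) are printed with $\tau$
in place of $\taubar$. The zero estimator has $\ell_p$-loss at most
$R_q^{p/q}=s_q^{(p-q)/q}R_q\tau^{p-q}$, so for $p>q$ the printed bound fails
as $s_q\to0$. The same applies to prediction, since $\M_X=\M_2$ here.

\paragraph{Nearly dense vectors.}
The upper bounds involving $\log(d/s)$ are printed without a restriction on
$s$, although at $s=d$ they would assert zero error. The original proofs
assume $d\ge2s$ for Theorem~\ref{ThmUpper}(b) and $d\ge4s$ for
Theorem~\ref{ThmUpperPred}(b). We assume $d\ge2s$ for both.

\section{Proofs of main results}\label{SecProof}

Each direction uses one Gaussian integral.

\paragraph{Basic step for lower bounds.}
Under $\Prob_\beta$, the likelihood ratio of $\Prob_{\beta+\theta}$ is
$\exp\big((2w^TX\theta-\|X\theta\|_2^2)/(2\sigma^2)\big)$, with second
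moment $\exp(\|X\theta\|_2^2/\sigma^2)$. By the Cauchy--Schwarz inequality,
every event $A$ satisfies
\begin{equation}\label{EqChange}
\Prob_{\beta+\theta}(A)^2\ \le\ e^{\|X\theta\|_2^2/\sigma^2}\,\Prob_\beta(A).
\end{equation}

\paragraph{Basic step for upper bounds.}
For $S\subseteq\{1,\dots,d\}$, let $\Pi_S$ be the orthogonal projection onto
the span of $\{X_j:j\in S\}$. Then $\|\Pi_Sw\|_2^2/\sigma^2$ is $\chi^2_k$
for some $k\le|S|$. Since $\E\exp(\frac49\chi_k^2)=(1-\frac89)^{-k/2}=3^k$,
Markov's inequality gives
\begin{equation}\label{EqChi}
\Prob\big[\|\Pi_Sw\|_2^2>\sigma^2x\big]\ \le\ 3^{|S|}e^{-4x/9}.
\end{equation}

\subsection{Proof of lower bounds}

\begin{lemma}\label{LemSpike}
Let Assumption~\ref{AssCol} hold, let $k$ be an integer with
$1\le k\le d/2$, and let
$0\le a\le\frac{\sigma}{2\kappa_c}\sqrt{\log(d/k)/n}$. For every estimator
$\bhat$ there is a vector $\beta$, with $k$ entries equal to $a$ and the
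rest zero, such that
\[
\E_\beta\|\bhat-\beta\|_p^p\ \ge\ \frac k7\Big(\frac a2\Big)^p.
\]
\end{lemma}

\begin{proof}
Take $k$ disjoint blocks of $m=\lfloor d/k\rfloor\ge2$ coordinates. Draw
$\beta$ by placing one spike of height $a$ in each block, uniformly and
independently. Fix a block, and guess that its spike is where $\bhat$ is
largest within the block, breaking ties by index. Let $A_j$ be the event
that the guess is $j$.

Condition on the spikes in the other blocks. Let $Q_j$ be the law of $y$
when the remaining spike is at $j$, and $Q$ its law when that spike is
deleted. We have $e^{a^2\|X_j\|_2^2/\sigma^2}\le(d/k)^{1/4}\le\sqrt m$,
because $d/k<m+1\le m^2$. Summing over the block and
using~\eqref{EqChange},
\[
\Big(\frac1m\sum_jQ_j(A_j)\Big)^2\le\frac1m\sum_jQ_j(A_j)^2
\le\frac1{\sqrt m}\sum_jQ(A_j)=\frac1{\sqrt m}.
\]
So the guess is wrong with probability at least $1-2^{-1/4}>1/7$. When it is
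wrong, $\bhat$ is at least as large at a zero entry as at the spike, so one
of these two entries is in error by at least $a/2$. Adding over the blocks
proves the bound on average over $\beta$, and hence for some $\beta$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{ThmLower}}

If $\theta\in\B_q(R_q)$ and $X\theta=0$, then $\Prob_\theta=\Prob_{-\theta}$,
while $\|\bhat-\theta\|_p^p+\|\bhat+\theta\|_p^p\ge2\|\theta\|_p^p$ by
convexity. This gives $\M_p\ge\diam_p^p$. For the other terms we choose $k$
and $a$ in Lemma~\ref{LemSpike}.

\paragraph{Part (a).}
Let $u=R_q\taubar^{\,-q}=\max\{1,s_q\}$, so that $1\le u\le Cd^{1-\gamma}$.
Take $k=\max\{1,\lfloor u/(2C)\rfloor\}$ and $a=\sqrt\gamma\,\taubar/2$.
Then
\[
u/(4C)\ \le\ k\ \le\ \min\{u,\ d/2,\ d^{1-\gamma}\}.
\]
The lemma applies because $\log(d/k)\ge\gamma\log d$, and its vector lies in
the ball because $ka^q\le u\taubar^{\,q}=R_q$. Therefore
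$\M_p\ge\frac{u}{28C}(a/2)^p=b_pR_q\taubar^{\,p-q}$.

\paragraph{Part (b).}
Take $k=\min\{s,\lfloor d/2\rfloor\}$ and
$a=\frac{\sigma}{2\kappa_c}\sqrt{\log(d/s)/n}$. Since $s/3\le k\le s$, the
lemma applies and gives $\M_p\ge\frac{s}{21}(a/2)^p$. \qed

\subsubsection{Proof of Theorem~\ref{ThmLowerPred}}

Given an estimator $\bhat$, let $\btil$ minimize $\|X(\btil-\bhat)\|_2$ over
$\B_q(R_q)$. For every $\beta$ in the ball, Assumption~\ref{AssCurv} and the
triangle inequality give
\[
\kappa_\ell\|\btil-\beta\|_2\le f_\ell+\frac{\|X(\btil-\beta)\|_2}{\sqrt n}
\le f_\ell+\frac{2\|X(\bhat-\beta)\|_2}{\sqrt n}.
\]
Take $L^2(\Prob_\beta)$-norms, then the supremum over $\beta$ and the
infimum over $\bhat$. This yields
$\kappa_\ell\sqrt{\M_2}\le f_\ell+2\sqrt{\M_X}$, and both parts follow from
Theorem~\ref{ThmLower} with $p=2$. \qed

\subsection{Proof of achievability results}

\begin{lemma}\label{LemRound}
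Suppose that $\|X_j\|_2^2\le K$ for all $j$. For all $w\in\R^n$,
$\theta\in\R^d$ and $\lambda>0$,
\[
2w^TX\theta-\|X\theta\|_2^2\ \le\
K\sum_{j=1}^d\min\{\lambda^2,2\lambda|\theta_j|\}+Z,
\quad\text{where }
Z=\max_S\big\{\|\Pi_Sw\|_2^2-K\lambda^2|S|\big\}.
\]
\end{lemma}

\begin{proof}
Let $\rho(t)=2\lambda|t|-t^2$ for $|t|\le\lambda$, and $\rho(t)=\lambda^2$
otherwise. Since $\rho(t)\le\min\{\lambda^2,2\lambda|t|\}$, it suffices to
show that
\[
F(\theta):=2w^TX\theta-\|X\theta\|_2^2-K\sum_j\rho(\theta_j)\ \le\ Z.
\]
As a function of $\theta_j$ alone, on either $[-\lambda,0]$ or
$[0,\lambda]$, $F$ is a quadratic in which $\theta_j^2$ has coefficient
$K-\|X_j\|_2^2\ge0$. It is therefore convex, and a coordinate inside one of
these intervals can be moved to an endpoint without decreasing $F$. Doing so
for each coordinate in turn gives a vector $\theta'$ whose nonzero entries
all have modulus at least $\lambda$. With $S=\supp\theta'$,
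\[
F(\theta)\le F(\theta')
=\|\Pi_Sw\|_2^2-\|\Pi_Sw-X\theta'\|_2^2-K\lambda^2|S|\le Z.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{ThmUpperPred}(a)}

The error $\Delta=\bhat-\bstar$ of least squares lies in $\B_q(2R_q)$.
Expanding $\|y-X\bhat\|_2^2\le\|y-X\bstar\|_2^2$ gives
\begin{equation}\label{EqBasic}
\|X\Delta\|_2^2\le2w^TX\Delta.
\end{equation}
Apply Lemma~\ref{LemRound} to $\theta=\Delta/2$, with $K=n\kappa_c^2$ and
$\lambda^2=\frac52\tau^2$. As
$\min\{\lambda^2,\lambda|t|\}\le\lambda^{2-q}|t|^q$ and
$K\tau^2=\sigma^2\log d$, we obtain
\begin{equation}\label{EqMain}
\tfrac14\|X\Delta\|_2^2\le w^TX\Delta-\tfrac14\|X\Delta\|_2^2
\le2KR_q\lambda^{2-q}+Z\le5\sigma^2s_q\log d+Z.
\end{equation}
For $t\ge0$, a union bound over nonempty $S$ and~\eqref{EqChi} give
\begin{equation}\label{EqTail}
\Prob[Z>\sigma^2t]\le e^{-4t/9}\sum_{S\ne\emptyset}(3d^{-10/9})^{|S|}
=e^{-4t/9}\big[(1+3d^{-10/9})^d-1\big]\le20\,d^{-1/9}e^{-4t/9}.
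\end{equation}
The last step uses $e^{3v}-1\le20v$ for $v=d^{-1/9}\in[0,1]$. Taking
$t=\frac14s_q\log d$ shows that
$\|X\Delta\|_2^2\le21\sigma^2s_q\log d=21\,n\kappa_c^2R_q\tau^{2-q}$ with
the stated probability. \qed

\subsubsection{Proof of Theorem~\ref{ThmUpper}(a)}

Note that $r^2=24(\kappa_c/\kappa_\ell)^{4-2q}R_q\tau^{2-q}$. Suppose that
the bound of Theorem~\ref{ThmUpperPred}(a) holds but $\|\Delta\|_2>r$. Put
$\kappa=\frac{39}{40}\kappa_\ell$. By Assumption~\ref{AssCurv}, every
$\theta\in\B_q(2R_q)$ with $\|\theta\|_2>r$ satisfies
$\|X\theta\|_2\ge\kappa\sqrt n\|\theta\|_2$. The choice
$\theta=\|\Delta\|_2\,e_1$, allowed because $\|\Delta\|_2\le\|\Delta\|_q$,
shows that $\kappa\le\kappa_c$. Since $2\le4-2q\le4$, the choice
$\theta=\Delta$ then gives
\[
\|\Delta\|_2^2\le21\Big(\frac{\kappa_c}{\kappa}\Big)^2R_q\tau^{2-q}
\le21\Big(\frac{\kappa_c}{\kappa}\Big)^{4-2q}R_q\tau^{2-q}
\le\frac{21}{24}\Big(\frac{40}{39}\Big)^4r^2<r^2,
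\]
a contradiction. \qed

\subsubsection{Proof of Theorems~\ref{ThmUpper}(b)
and~\ref{ThmUpperPred}(b)}

Let $W=\max_{|S|=s}\|\Pi_{S\cup\supp\bstar}\,w\|_2^2$. By~\eqref{EqChi},
\begin{equation}\label{EqW}
\Prob[W>\sigma^2x]\ \le\ \binom ds\,9^se^{-4x/9}.
\end{equation}
For least squares, \eqref{EqBasic} gives
$\|X\Delta\|_2^2\le2\sqrt W\,\|X\Delta\|_2$, that is,
$\|X\Delta\|_2^2\le4W$. This standard argument already gives the rates. To
reach the stated constants we gain a factor of two from the next lemma,
proved in Appendix~\ref{AppCenter}.

\begin{lemma}\label{LemCenter}
Let $q=0$ and $x>0$. There is an estimator with
$\|X(\bhat-\bstar)\|_2^2\le2\sigma^2x$ whenever $W\le\sigma^2x$. If
Assumption~\ref{AssCurv} holds with $f_\ell=0$, there is an estimator with
$\|\bhat-\bstar\|_2^2\le2\sigma^2x/(n\kappa_\ell^2)$ on the same event.
\end{lemma}

For $x=3s\log d$, the bound $\binom ds\le d^s$ shows that~\eqref{EqW} is at
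most $(9d^{-1/3})^s$. For $x=\frac{81}2s\log(d/s)$, the bound
$\binom ds\le(ed/s)^s$ shows that it is at most $(9e)^s(d/s)^{-17s}$. When
$d\ge2s$ this is at most $(d/s)^{-12s}$, because $9e<2^5$. These two choices
of $x$ give all three claims. \qed

\section{Discussion}

Both halves of the proof change one coefficient while the others stay
fixed. In Lemma~\ref{LemSpike}, the quantity $\|X_j\|_2^2$ controls the
second moment of a likelihood ratio. In Lemma~\ref{LemRound}, it is the
curvature of the squared error along a coordinate. This explains why column
normalization alone suffices for the lower bound on estimation and the upper
bound on prediction. Assumption~\ref{AssCurv} serves only to pass from one
loss to the other.

Like those of~\cite{RWY}, our estimators use $q$ and $R_q$, and those of
Lemma~\ref{LemCenter} also use $\sigma$. The longer aggregation
arguments~\cite{RT,WPGY,DRXZ} give more in two respects: they adapt to $q$
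and $R_q$, and they sharpen the logarithm when~\eqref{EqScale} fails.

\appendix

\section{Proof of Lemma~\ref{LemCenter}}\label{AppCenter}

Jung's theorem~\cite{Jung} states that a nonempty subset of a
finite-dimensional Euclidean space with diameter at most $D$ lies in a
closed ball of radius $D/\sqrt2$. We apply it, as is customary in optimal
recovery, to the set of parameters consistent with the data:
\[
\mathcal C=\big\{\beta\in\B_0(s):\
\|\Pi_{S\cup\supp\beta}(y-X\beta)\|_2^2\le\sigma^2x
\text{ for all }S\text{ with }|S|=s\big\}.
\]
This set contains $\bstar$ exactly when $W\le\sigma^2x$. If it is empty, put
$\bhat=0$. For $\beta,\beta'\in\mathcal C$ and
$T=\supp\beta\cup\supp\beta'$,
\[
\|X(\beta-\beta')\|_2=\|\Pi_T(y-X\beta')-\Pi_T(y-X\beta)\|_2
\le2\sigma\sqrt x.
\]
For the first claim, take the smallest ball in the range of $X$ that
contains $X\mathcal C$, and let $\bhat$ be the minimum-norm preimage of its
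center. For the second, Assumption~\ref{AssCurv} shows that $\mathcal C$ has
diameter at most $2\sigma\sqrt x/(\kappa_\ell\sqrt n)$, and we let $\bhat$
be the center of the smallest ball containing $\mathcal C$. Jung's theorem
gives both bounds. Both estimators are semialgebraic functions of $y$, and
hence measurable. \qed

\section{Proof of Corollary~\ref{CorRate}}\label{AppCor}

The lower bounds are Theorems~\ref{ThmLower} and~\ref{ThmLowerPred}. For the
upper bounds, let $\Delta$ be the error of least squares. If $q>0$,
integrating~\eqref{EqTail} gives $\E Z\le45\sigma^2$, so
that~\eqref{EqMain} yields
$\E\|X\Delta\|_2^2\le\sigma^2(20s_q\log d+180)$. If $q=0$,
integrating~\eqref{EqW} yields
$\E\|X\Delta\|_2^2\le4\,\E W\le9\sigma^2\big(s\log(9ed/s)+1\big)$. These
bounds have the required order because $s_q\ge1$ and $d\ge2s$, respectively.
They carry over to $\M_2$ through the inequality
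$\kappa_\ell^2\|\Delta\|_2^2\le2f_\ell^2+2\|X\Delta\|_2^2/n$, which follows
from Assumption~\ref{AssCurv}. \qed

\begin{thebibliography}{99}

\bibitem{Bellec}
P.~C. Bellec. Localized Gaussian width of $M$-convex hulls with applications
to Lasso and convex aggregation. arXiv:1705.10696, 2017.

\bibitem{CD}
E.~J. Cand\`es and M.~A. Davenport. How well can we estimate a sparse
vector? arXiv:1104.5246, 2011.

\bibitem{DRXZ}
D.~Dai, P.~Rigollet, L.~Xia and T.~Zhang. Aggregation of affine estimators.
arXiv:1311.2799, 2013.

\bibitem{DJ}
D.~L. Donoho and I.~M. Johnstone. Minimax risk over $\ell_p$-balls for
$\ell_q$-error. \emph{Probab. Theory Related Fields}, 99:277--303, 1994.

\bibitem{FG}
D.~P. Foster and E.~I. George. The risk inflation criterion for multiple
regression. \emph{Ann. Statist.}, 22:1947--1975, 1994.

\bibitem{Johnstone}
I.~M. Johnstone. \emph{Gaussian Estimation: Sequence and Wavelet Models}.
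Book manuscript.

\bibitem{Jung}
H.~Jung. \"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst.
\emph{J. Reine Angew. Math.}, 123:241--257, 1901.

\bibitem{RWY}
G.~Raskutti, M.~J. Wainwright and B.~Yu. Minimax rates of estimation for
high-dimensional linear regression over $\ell_q$-balls. arXiv:0910.2042,
2009. Revised version in \emph{IEEE Trans. Inform. Theory}, 57:6976--6994,
2011.

\bibitem{RH}
P.~Rigollet and J.-C. H\"utter. High-dimensional statistics.
arXiv:2310.19244, 2023.

\bibitem{RT}
P.~Rigollet and A.~B. Tsybakov. Exponential screening and optimal rates of
sparse estimation. \emph{Ann. Statist.}, 39:731--771, 2011.

\bibitem{She}
Y.~She. On the finite-sample analysis of $\Theta$-estimators.
arXiv:1512.03987, 2015.

\bibitem{SBA}
E.~Soubies, L.~Blanc-F\'eraud and G.~Aubert. A continuous exact $\ell_0$
penalty (CEL0) for least squares regularized problem. \emph{SIAM J. Imaging
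Sci.}, 8:1607--1639, 2015.

\bibitem{SC}
W.~Su and E.~J. Cand\`es. SLOPE is adaptive to unknown sparsity and
asymptotically minimax. arXiv:1503.08393, 2015.

\bibitem{Tsybakov}
A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer,
2009.

\bibitem{WPGY}
Z.~Wang, S.~Paterlini, F.~Gao and Y.~Yang. Adaptive minimax estimation over
sparse $\ell_q$-hulls. arXiv:1108.1961, 2011.

\bibitem{YZ}
F.~Ye and C.-H. Zhang. Rate minimaxity of the Lasso and Dantzig selector for
the $\ell_q$ loss in $\ell_r$ balls. \emph{J. Mach. Learn. Res.},
11:3519--3540, 2010.

\bibitem{Zhang}
C.-H. Zhang. Nearly unbiased variable selection under minimax concave
penalty. \emph{Ann. Statist.}, 38:894--942, 2010.

\end{thebibliography}

\end{document}
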